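\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Ee}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\LL}{\mathcal L}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Schr\"odinger operators with attractive potentials]
{Two-sided heat kernel estimates for Schr\"odinger operators with arbitrary attractive potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove matching upper and lower bounds for the heat kernel of $-\frac12\Delta+V$ on $\R^d$, $d\le3$, for every Borel potential $V\le0$. The bounds hold for all times and all points, with absolute constants. No decay, symmetry, integrability or subcriticality is assumed, so they are uniform across the threshold where bound states appear. They involve two stationary quantities: the radius of the largest ball around a point on which the operator is nonnegative, and the gauge of a ball. The statement is false in every dimension $d\ge4$, where we prove it with an arbitrarily small loss in the coupling constant. A class of sign-changing potentials is also covered.

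\medskip
\noindent\textbf{Keywords:} heat kernel; Schr\"odinger operator; attractive potential; criticality; Harnack inequality

\medskip
\noindent\textbf{MSC 2020:} 35K08; 35J10; 60J65.
\end{abstract}

\section{Introduction}
Consider the Schr\"odinger operator on $\R^d$ and its quadratic form,
$$\LL^V=-\frac12\Delta+V,\qquad \E^V(f)=\frac12\int|\nabla f|^2\,dx+\int Vf^2\,dx,$$
where $V:\R^d\to[-\infty,\infty)$ is Borel and bounded from above. Let $\{X_t\}_{t\ge0}$ be standard Brownian motion, $q(t,x,y)$ its transition density and $\tau_D$ its exit time from $D$. The heat kernel of $\LL^V$ is given by the Feynman--Kac formula
$$p(t,x,y)=q(t,x,y)\,\Ee^t_{x,y}\left[\exp\left(-\int_0^tV(X_s)\,ds\right)\right]\in(0,\infty],$$
where $\Ee^t_{x,y}$ refers to the Brownian bridge from $x$ to $y$ in time $t$. Put $T_tf(x)=\int p(t,x,y)f(y)\,dy$. For bounded $V$ this is the semigroup $e^{-t\LL^V}$.

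We write $f\simeq g$ if $f/g$ lies between two positive constants. We write $f\asymp g$ if $f$ is bounded above and below by expressions obtained from $g$ by inserting positive constants in front of $g$ and in front of each term in its exponents. The mean of $f$ over a ball $B$ is $\av_Bf$, and $\langle\cdot,\cdot\rangle$ is the $L^2$ product.

This paper concerns attractive potentials, $V\le0$. Their main difficulty is criticality. An arbitrarily small change of $V$ can turn Gaussian decay into slower polynomial decay, or into exponential growth. Global estimates are known in several settings. Potentials with power decay were studied by Davies and Simon \cite{DS} and Zhang \cite{Z1,Z2}, and the Hardy potential by Milman and Semenov \cite{MS}; see \cite{JS} for recent work on Hardy-type perturbations. Conditions for Gaussian bounds are given in \cite{BDS,T}. If $\LL^V\ge0$ and a suitable positive solution $h$ is available, one can use the Doob transform \cite{G}. In this way Ishige, Kabeya and Ouhabaz \cite{IKO} obtained two-sided bounds for radial potentials with inverse square asymptotics, provided $h^2$ is an $A_2$ weight. For compactly supported potentials there are precise asymptotics at, near and above the threshold \cite{CKMV,KMV,KP,KV}. Our starting point is the following result of Chen and Wang, which allows both a long range and exponential growth.

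\begin{theorem}\label{tCW}{\bf(\cite[Theorem 1.4]{CW})}
Let $K_1(1+|x|)^{-\alpha}\le -V(x)\le K_2(1+|x|)^{-\alpha}$ with $\alpha,K_1,K_2>0$, and put $n=1+\min\{|x|,|y|\}$.
\begin{itemize}
\item[(1)] If $\alpha<2$, or if $\alpha\ge2$ and $K_1$ is large enough, then
$$p(t,x,y)\asymp t^{-d/2}\exp\left(-\frac{|x-y|^2}{t}+\max\left\{\frac t{n^\alpha},\,t-\frac{n^2}t\right\}\right).$$
\item[(2)] If $d\ge3$, $\alpha>2$ and $K_2$ is small enough, then $p(t,x,y)\asymp q(t,x,y)$.
\end{itemize}
\end{theorem}

Each of these results either prescribes the shape of the potential or excludes exponential growth. Even for $V=-K(1+|x|)^{-\alpha}$, Theorem \ref{tCW} omits the intermediate values of $K$, and \cite{CW} leaves open whether the two regimes meet at a single value. Our aim is to describe the heat kernel of an \emph{arbitrary} attractive potential.

Define the \emph{criticality radius} and the \emph{gauge} by
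\begin{align*}
\rho(x)&=\sup\{r>0:\ \E^V(f)\ge0\text{ for all }f\in C_c^\infty(B(x,r))\},\\
g(x,r)&=\Ee_x\left[\exp\left(-\int_0^{\tau_{B(x,r)}}V(X_s)\,ds\right)\right],
\end{align*}
with $\sup\emptyset=0$ and $g(x,0)=1$. The function $\rho$ is $1$-Lipschitz, a term that we take to include the constant $\infty$. The gauge is the value at $x$ of the minimal solution of $\LL^Vu=0$ in $B(x,r)$ with boundary value $1$. For $\sigma:\R^d\to[0,\infty]$ and $a,b>0$ set
\begin{align*}
w_\sigma(t,x)&=g\left(x,\tfrac1{10}\min\{\sqrt t,\sigma(x)\}\right),\\
\Phi^{a,b}_\sigma(t,x,y)&=t^{-d/2}\sup_{z\in\R^d}\exp\left(\frac{at}{\sigma(z)^2}-b\,\frac{|x-z|^2+|y-z|^2}{t}\right),
\end{align*}
and write $w=w_\rho$. All inequalities below are understood in $[0,\infty]$. Our main result is the following.

\begin{theorem}\label{t1}
There are absolute constants $c,C>0$ such that for $d\le3$, every Borel potential $V\le0$ on $\R^d$, all $t>0$ and all $x,y\in\R^d$,
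\begin{equation}\label{main}
c\,w(t,x)w(t,y)\,\Phi^{c,C}_\rho(t,x,y)\le p(t,x,y)\le C\,w(t,x)w(t,y)\,\Phi^{C,c}_\rho(t,x,y).
\end{equation}
\end{theorem}

The rate of growth can be made sharp by using the binding energy of balls,
$$E(x,R)=\max\Big\{0,\ \sup\{-\E^V(f):f\in C_c^\infty(B(x,R)),\ \|f\|_2=1\}\Big\}.$$

\begin{theorem}\label{t2}
For each $\varepsilon\in(0,1)$ there are $c,C>0$, depending only on $\varepsilon$, such that for $d\le3$, every Borel potential $V\le0$, all $t>0$ and all $x,y\in\R^d$,
$$c\sup_{R>0}e^{(1-\varepsilon)tE(x,R)-C(R^2+|x-y|^2)/t}\le\frac{t^{d/2}p(t,x,y)}{w(t,x)w(t,y)}\le C\sup_{R>0}e^{(1+\varepsilon)tE(x,R)-c(R^2+|x-y|^2)/t}.$$
Here the inequalities are to be read after multiplication by $w(t,x)w(t,y)$.
\end{theorem}

To include higher dimensions and sign changes, we work under the following assumption. It holds for every $V\le0$, with $V_0=0$ and $L=1$.
\begin{itemize}
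\item[{\bf(A)}] \emph{$V=V_0-W$, where $W\ge0$ is Borel, $V_0$ is bounded, and $\LL^{V_0}\psi=0$ has a solution on $\R^d$ with $1\le\psi\le L$.}
\end{itemize}
For $\theta>0$ let $\rho_\theta$ be the criticality radius of $V_0-\theta W$. It is nonincreasing in $\theta$, and $\rho_1=\rho$.

\begin{theorem}\label{t3}
Assume {\rm(A)}.
\begin{itemize}
\item[(1)] Let $\kappa\ge1$, with $\kappa>1$ if $d\ge4$. There are $c,C>0$, depending only on $d,L,\kappa$, such that for every $1$-Lipschitz function $0\le\sigma\le\rho_\kappa$ {\rm(}for instance $\sigma=\rho_\kappa${\rm)}, all $t>0$ and all $x,y\in\R^d$,
\begin{equation}\label{gen}
c\,w_\sigma(t,x)w_\sigma(t,y)\,\Phi^{c,C}_{\rho_{1/\kappa}}(t,x,y)\le p(t,x,y)\le C\,w_\sigma(t,x)w_\sigma(t,y)\,\Phi^{C,c}_{\sigma}(t,x,y).
\end{equation}
\item[(2)] If $d\le3$, then Theorems {\rm\ref{t1}} and {\rm\ref{t2}} hold for $V$, with constants that also depend on $L$.
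\item[(3)] In each dimension $d\ge4$ there is a smooth bounded $V<0$ for which \eqref{main} is false, whatever the constants.
\end{itemize}
\end{theorem}

We give three applications. The first concerns the Green function $G(x,y)=\int_0^\infty p(t,x,y)\,dt$.

\begin{proposition}\label{pG}
Let $d=3$, $V\le0$ and $\E^V\ge0$ on $C_c^\infty(\R^3)$. Then, with absolute constants,
$$G(x,y)\simeq\int_{|x-y|}^\infty g(x,r)g(y,r)\,\frac{dr}{r^2},\qquad x\ne y.$$
\end{proposition}

For the reverse H\"older class of Shen \cite{Sh}, the estimate is explicit and matching in all dimensions $d\ge3$.

\begin{proposition}\label{pRH}
Let $d\ge3$ and $V=-W$, where $0\le W\in L^s_{\rm loc}$ for some $s>d/2$, $W\not\equiv0$, and $(\av_BW^s)^{1/s}\le C_W\av_BW$ for all balls $B$. Put $R(x)=\sup\{r:r^{2-d}\int_{B(x,r)}W\le1\}$. Then, with constants depending only on $d,s,C_W$,
$$p(t,x,y)\asymp t^{-d/2}\sup_{z\in\R^d}\exp\left(\frac t{R(z)^2}-\frac{|x-z|^2+|y-z|^2}t\right).$$
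\end{proposition}

Finally we return to decaying potentials.

\begin{proposition}\label{pK}
Let $d\ge3$, $\alpha>2$, $U(x)=(1+|x|)^{-\alpha}$ and $V=-KU$ with $K>0$. Let $K_c>0$ be the best constant in the inequality $K_c\int Uf^2\le\frac12\int|\nabla f|^2$.
\begin{itemize}
\item[(1)] If $K<K_c$, then $p\asymp q$. If $K>K_c$, then
$$p(t,x,y)\asymp t^{-d/2}\left[e^{-|x-y|^2/t}+e^{t-(|x|^2+|y|^2)/t}\right].$$
\item[(2)] Let $d=3$ and $\ell=|K-K_c|^{-1}\in(0,\infty]$. There is $\ell_0=\ell_0(\alpha)$ such that for $\ell\ge\ell_0$, with constants depending only on $\alpha$,
$$p(t,x,y)\asymp t^{-3/2}\left(1+\frac{\sqrt t\wedge\ell}{1+|x|}\right)\left(1+\frac{\sqrt t\wedge\ell}{1+|y|}\right)\left[e^{-|x-y|^2/t}+\I_{\{K>K_c\}}e^{t/\ell^2-(|x|^2+|y|^2)/t}\right].$$
\end{itemize}
\end{proposition}

Some comments on these results are in order.
\begin{itemize}
\item[(i)] The supremum in $\Phi_\rho$ describes a path that travels from $x$ to a point $z$, stays near $z$, and goes on to $y$. The weights $w$ carry the corrections caused by singularities and zero-energy resonances. If $\LL^V\ge0$, then $\rho\equiv\infty$ and \eqref{main} becomes $p\asymp w(t,x)w(t,y)q$. So for attractive potentials in dimension at most three, none of the structural hypotheses of \cite[Theorem 1.2]{IKO} is needed.

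\item[(ii)] The same potential appears on both sides of \eqref{main}. Criteria based on local averages of $V$, such as that of Fefferman and Phong \cite{F}, lose a constant in the coupling and so cannot detect the threshold. Proposition \ref{pK}(2) shows that some spectral input is unavoidable. Similarly, the Green function bounds of Frazier, Nazarov and Verbitsky \cite{FNV} need a strict form bound for the upper estimate, while Proposition \ref{pG} is uniform up to the borderline.

\item[(iii)] The estimate for $K>K_c$ in Proposition \ref{pK}(1) is another way of writing Theorem \ref{tCW}(1). Hence the two thresholds in \cite{CW} coincide and equal the Hardy constant $K_c$. The case $K<K_c$ is known \cite{IKO,T}. Part (2) describes the transition itself for all $(t,x,y)$; compare the asymptotics for compactly supported potentials in \cite{KMV,KP}. Proposition \ref{pRH} covers nonnegative polynomials $W$, and also the potentials of Theorem \ref{tCW} with $\alpha<2$.

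\item[(iv)] The proof rests on two observations. Both come from the local square integrability of the Green function of $\Delta$, which holds exactly when $d\le3$. First, a positive solution $h$ of $\LL^Vh=0$ is superharmonic, so $h^2$ is locally a Muckenhoupt weight with an absolute constant, however close the operator is to criticality. Second, if a ball of radius $r$ is supercritical by any margin, then a fixed multiple of it has binding energy at least $c/r^2$, and the growth this produces is visible on the scale $r$.

The other tools are borrowed. The combination of the Doob transform with $A_2$ weights is used in \cite{IKO}. Reverse H\"older inequalities for solutions under a strict form bound appear in \cite{JMV}. Lemma \ref{lDV} follows the logarithmic argument of Cabr\'e and Martel \cite{CM}, and Lemma \ref{lL2} uses Aronson's weights \cite{A}. The splitting of the path in the lower bound is as in \cite{CW,Z2}. Comparing Feynman--Kac functionals with local eigenvalues is standard for random media \cite{Sz}.
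\end{itemize}

\begin{remark}
(i) Assumption (A) holds if $d\ge3$, $V_+$ is bounded and $\sup_x\int V_+(z)|x-z|^{2-d}dz<\infty$: take $V_0=V_+$ and $\psi$ a multiple of $\Ee_x\exp(-\int_0^\infty V_+(X_s)ds)$. It holds for attractive perturbations of a bounded periodic potential whose spectrum starts at $0$. It also holds if $V\le\Delta\phi$ with $\phi,\nabla\phi,\Delta\phi$ bounded: take $\psi$ a multiple of $e^{2\phi}$. An example on $\R^3$ is the long range oscillating potential $K\sin|x|/|x|$, for any $K\in\R$.

(ii) We do not optimize the constants in the Gaussian terms, and we do not treat long range repulsive potentials. For $d\ge4$ and $\sigma=\rho_\kappa$, the two sides of \eqref{gen} match when $\rho_\kappa\simeq\rho_{1/\kappa}$, but we have no matching estimate for a general potential.
\end{remark}

Section 2 contains the proofs of Theorems \ref{t1}--\ref{t3} and Proposition \ref{pG}. Propositions \ref{pRH} and \ref{pK} are proved in Section 3. The results quoted from the literature are stated in the Appendix.

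\section{The case of general potentials}
In this section \emph{we assume {\rm(A)}, and fix $\kappa$ and $\sigma$ as in Theorem {\rm\ref{t3}(1)}}. Constants depend only on $d,L,\kappa$ unless a subscript says otherwise. The hypotheses are invariant under the scaling $V\mapsto r^2V(r\,\cdot)$.

\subsection{Preliminaries}
Let $\E_0$ and $p_0$ be the form and the heat kernel of $\LL^{V_0}$, and let $p_{0,D}$ be its Dirichlet heat kernel in $D$. We have $\E_0(f)=\frac12\int|\nabla(f/\psi)|^2\psi^2$. Hence, for $f\in H^1_0(B)$ and a ball $B$ of radius $r$,
\begin{equation}\label{sob}
\|f\|_2^2\le Cr^2\E_0(f),\qquad \|f\|_{2d/(d-2)}^2\le C\E_0(f)\quad\text{if }d\ge3.
\end{equation}
The function $p_0(t,x,y)/(\psi(x)\psi(y))$ is the heat kernel for the weight $\psi^2$. So Lemma \ref{aH}(2) gives
\begin{equation}\label{gau}
ct^{-d/2}e^{-C|x-y|^2/t}\le p_0(t,x,y)\le Ct^{-d/2}e^{-c|x-y|^2/t},\qquad p_{0,B}(t,x,y)\le Ct^{-d/2}e^{-ct/r^2}.
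\end{equation}
The last bound follows from the upper bound on $p_0$, \eqref{sob} and the semigroup property. Applying Lemma \ref{aG} to $\psi$, we get
\begin{equation}\label{g0}
L^{-1}\le\Ee_u\exp\left(-\int_0^{\tau_B}V_0(X_s)\,ds\right)\le L,\qquad u\in B.
\end{equation}
Since $V\le V_0$, these facts and the strong Markov property yield
\begin{equation}\label{mon}
p\ge p_0,\qquad g\ge L^{-1},\qquad g(x,r)\le Lg(x,r')\quad\text{for }r\le r'.
\end{equation}

We often reduce to bounded $W$ \emph{by truncation}, that is, by replacing $W$ with $\min\{W,n\}$. As $n\to\infty$, the quantities $p$, $g$ and $-\E^V(f)$ for the truncated potentials increase to those for $V$. Truncation can only increase $\rho_\theta$. A strict inequality $\E^{V_0-\theta W}(f)<a$ persists for large $n$.

\begin{lemma}\label{lIMS}
There is $C_0=C_0(d)\ge1$ such that the following hold for all $f\in C_c^\infty(\R^d)$.
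\begin{itemize}
\item[(1)] If $\varrho$ is finite and $1$-Lipschitz and $0<\varrho\le\rho$, then $\E^V(f)\ge-C_0\int\varrho^{-2}f^2$.
\item[(2)] For all $x\in\R^d$ and $t>0$, $\ \E^V(f)\ge-\int\big(E(x,|z-x|+\sqrt t)+C_0/t\big)f(z)^2\,dz$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\varrho$ be positive, finite and $1$-Lipschitz. Take a maximal family of disjoint balls $B(z_j,\varrho(z_j)/20)$. The balls $B(z_j,\varrho(z_j)/4)$ cover $\R^d$. On $B_j=B(z_j,\varrho(z_j)/2)$ we have $\varrho\simeq\varrho(z_j)$, so the $B_j$ have bounded overlap. Thus there are $\chi_j\in C_c^\infty(B_j)$ with $\sum\chi_j^2=1$ and $\sum|\nabla\chi_j|^2\le C_0\varrho^{-2}$. The IMS localization formula reads
$$\E^V(f)=\sum_j\E^V(\chi_jf)-\frac12\int f^2\sum_j|\nabla\chi_j|^2.$$
In (1), each $\E^V(\chi_jf)$ is nonnegative. For (2), take $\varrho\equiv\sqrt t$ and note that $B_j\subset B(x,|z-x|+\sqrt t)$ for every $z\in B_j$.
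\end{proof}

\subsection{A Harnack inequality}
Put $\beta=5/2$ if $d\le3$ and $\beta=2d/(d-2)$ if $d\ge4$. In both cases $\beta>2$.

\begin{lemma}\label{lA1}
Let $W$ be bounded and $4r\le\rho_\kappa(z)$. If $h>0$ solves $\LL^Vh=0$ in $B(z,4r)$, then
$$\big(\av_{B(z,r)}h^\beta\big)^{1/\beta}\le C\inf_{B(z,r)}h.$$
\end{lemma}
\begin{proof}
We have $\dv(\psi^2\nabla(h/\psi))=-2Wh\psi\le0$. For $d\le3$ the claim is therefore the weak Harnack inequality (Lemma \ref{aW}) for $h/\psi$, because $\beta(d-2)<d$.

Let $d\ge4$. Scale so that $r=1$, and write $B_a=B(z,a)$. For $\eta\in C_c^\infty(B_4)$ the equation gives $\E^V(\eta h)=\frac12\int h^2|\nabla\eta|^2$. On $H_0^1(B_4)$ we have
$$\E^V=(1-\kappa^{-1})\E_0+\kappa^{-1}\E^{V_0-\kappa W}\ge(1-\kappa^{-1})\E_0.$$
By \eqref{sob}, interpolation and Young's inequality, there is $\gamma=\gamma(d)$ such that for $1\le a<b\le2$,
$$\|h\|_{L^\beta(B_a)}\le\frac C{b-a}\|h\|_{L^2(B_b)}\le\frac12\|h\|_{L^\beta(B_b)}+\frac C{(b-a)^\gamma}\|h\|_{L^1(B_2)}.$$
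The standard iteration \cite[Lemma 4.3]{HL} gives $\|h\|_{L^\beta(B_1)}\le C\|h\|_{L^1(B_2)}$. Lemma \ref{aW} with exponent $1$ finishes the proof.
\end{proof}

\begin{proposition}\label{pH}
Let $W$ be bounded and $0<r\le\rho_\kappa(x)/10$. If $v\ge0$ is a continuous weak solution of $\partial_tv=-\LL^Vv$ in $(t-2r^2,t+2r^2)\times B(x,r)$, then
\begin{equation}\label{har}
c\,g(x,r)\av_{B(x,r/2)}v(t-r^2,\cdot)\le v(t,x)\le C\,g(x,r)\av_{B(x,r/2)}v(t+r^2,\cdot).
\end{equation}
In particular, every positive solution of $\LL^Vh=0$ in $B(x,r)$ satisfies
\begin{equation}\label{gh}
g(x,r)\simeq h(x)\big/\av_{B(x,r/2)}h.
\end{equation}
\end{proposition}
\begin{proof}
The principal Dirichlet eigenvalue of $\LL^V$ in $B(x,10r)$ is nonnegative, so that in $B(x,9r)$ is positive. By Lemma \ref{aG} there is a positive continuous solution $h$ in $B(x,9r)$. Write $B=B(x,r)$.

{\bf Step 1: $h^2|_B$ extends to an $A_2$ weight.} Let $\mathcal M$ be the centred maximal operator and $m=(\mathcal M(h^\beta\I_B))^{2/\beta}$. As $2/\beta<1$, Lemma \ref{aCR} shows that $m$ is an $A_2$ weight with constant depending only on $d$. Let $z\in B$. In the definition of $\mathcal M(h^\beta\I_B)(z)$ only radii $s\le2r$ matter. For these, $B(z,4s)\subset B(x,9r)$ and $4s\le\rho_\kappa(z)$, so Lemma \ref{lA1} gives $m(z)\le Ch(z)^2$. By continuity, $m(z)\ge h(z)^2$. Hence $\omega=h^2\I_B+m\I_{B^c}$ is comparable to $m$, and is an $A_2$ weight with constant at most $C$.

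{\bf Step 2: the Doob transform.} The function $u=v/h$ solves $\omega\partial_tu=\frac12\dv(\omega\nabla u)$ in the cylinder. By Lemma \ref{aH}(1), for $z\in B(x,r/2)$,
$$c\,\frac{v(t-r^2,z)}{h(z)}\le\frac{v(t,x)}{h(x)}\le C\,\frac{v(t+r^2,z)}{h(z)}.$$
Multiply by $h(z)$ and average over $z$. This gives \eqref{har} with $g(x,r)$ replaced by $\Gamma=h(x)/\av_{B(x,r/2)}h$.

{\bf Step 3: $\Gamma\simeq g(x,r)$.} Let $v_0(z)=\Ee_z\exp(-\int_0^{\tau_B}V(X_s)ds)$. It is a stationary solution in $B$ with $v_0(x)=g(x,r)$. By \eqref{g0} and Lemma \ref{aG}, $L^{-1}\le v_0\le h/\inf_Bh$. So $\av_{B(x,r/2)}v_0\simeq1$ by Lemma \ref{lA1}. Step 2 applied to $v_0$ gives $g(x,r)\simeq\Gamma$.

This proves \eqref{har}, and \eqref{gh} is its stationary case.
\end{proof}

We can now replace the heat kernel by its local averages. Here $W$ need not be bounded.

\begin{proposition}\label{pAV}
Let $t>0$, $x,y\in\R^d$ and $\delta\in(0,1]$. Put $r_x=\frac\delta{10}\min\{\sqrt t,\sigma(x)\}$ and $B_x=B(x,r_x/2)$, and define $r_y$, $B_y$ likewise. A ball of radius zero is read as its centre. Let $t_\pm=t\pm(r_x^2+r_y^2)$, so that $|t_\pm-t|\le\delta^2t/50$. Let $\bar p(s)$ be the mean of $p(s,\cdot,\cdot)$ over $B_x\times B_y$. Then
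$$c\,\delta^{2d}\,w_\sigma(t,x)w_\sigma(t,y)\,\bar p(t_-)\le p(t,x,y)\le C\,w_\sigma(t,x)w_\sigma(t,y)\,\bar p(t_+).$$
\end{proposition}
\begin{proof}
By truncation, with $\sigma$ kept fixed, we may assume that $W$ is bounded. Apply \eqref{har} in the first variable and then in the second, skipping a variable whose radius is zero. This gives the claim with $g(x,r_x)g(y,r_y)$ as the weight and without the factor $\delta^{2d}$. For $0<r\le\rho_\kappa(x)/10$, \eqref{gh} and the bound $\av_{B(x,\delta r/2)}h\le\delta^{-d}\av_{B(x,r/2)}h$ give $g(x,\delta r)\ge c\delta^dg(x,r)$. With \eqref{mon} we obtain $c\delta^dw_\sigma(t,x)\le g(x,r_x)\le Lw_\sigma(t,x)$, and the same holds at $y$.
\end{proof}

\subsection{Supercritical balls}
Let $G_{D,\lambda}=\int_0^\infty e^{-\lambda s}p_{0,D}(s,\cdot,\cdot)\,ds$ and $G_\lambda=G_{\R^d,\lambda}$. For bounded $W$ we use the Birman--Schwinger identity
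\begin{equation}\label{BS}
\|W^{1/2}G_{D,\lambda}W^{1/2}\|_{L^2(D)\to L^2(D)}=\sup_{0\ne f\in C_c^\infty(D)}\frac{\int Wf^2}{\E_0(f)+\lambda\|f\|_2^2},
\end{equation}
where either $D$ is a ball and $\lambda\ge0$, or $D=\R^d$ and $\lambda>0$.

\begin{lemma}\label{lB}
Let $d\le3$. There are $c_0>0$ and $M\ge2$ such that $E(z,Mr)>c_0r^{-2}$ whenever $r>\rho(z)$.
\end{lemma}
\begin{proof}
By truncation and scaling, assume that $W$ is bounded and $r=1$. Put $B=B(z,1)$ and $B'=B(z,M)$. We claim that for suitable $M$ and $\lambda=c_0$,
\begin{equation}\label{cmp}
G_{B,0}\le G_{B',\lambda}\quad\text{on }B\times B.
\end{equation}
This implies the lemma. Indeed, the norm \eqref{BS} exceeds $1$ for $(B,0)$, because $\rho(z)<1$. The kernels are nonnegative, so it also exceeds $1$ for $(B',\lambda)$. This means $E(z,M)>\lambda$.

To prove \eqref{cmp}, write
$$G_{B',\lambda}-G_{B,0}=\int_0^\infty e^{-\lambda s}(p_{0,B'}-p_{0,B})\,ds-\int_0^\infty(1-e^{-\lambda s})p_{0,B}\,ds=:I_1-I_2.$$
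By \eqref{gau}, and since $d\le3$,
$$I_2\le C\lambda\int_0^\infty s^{1-d/2}e^{-cs}\,ds\le C\lambda.$$
Again by \eqref{gau}, we can fix $N\ge1$ and $c_1>0$ such that $p_0-p_{0,B}\ge2c_1$ on $[N,2N]\times B\times B$. The strong Markov property at $\tau_{B'}$, with \eqref{gau} and \eqref{g0}, gives on $B\times B$
$$p_0-p_{0,B'}\le C\sup_{s>0}s^{-d/2}e^{-c(M-1)^2/s}\le CM^{-d}.$$
Fix $M$ so that the right side is at most $c_1$. The integrand of $I_1$ is nonnegative, so $I_1\ge c_1Ne^{-2N}$ for all $\lambda\le1$. Thus $I_1\ge I_2$ when $\lambda$ is small enough.
\end{proof}

\begin{lemma}\label{lS}
Let $d\le3$, $E(x,R)>\lambda>0$ and $B^*=B(x,R+\lambda^{-1/2})$. Then for all $s>0$,
$$\langle T_s\I_{B^*},\I_{B^*}\rangle\ge c\lambda^{-d/2}e^{\lambda s}.$$
\end{lemma}
\begin{proof}
By truncation assume that $W$ is bounded, and put $W_1=W\I_{B(x,R)}$. By \eqref{gau}, for every $v\in\R^d$,
\begin{equation}\label{res}
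\|G_\lambda(\cdot,v)\|_2\le C\int_0^\infty e^{-\lambda s}s^{-d/4}\,ds\le C\lambda^{d/4-1},\qquad\int_{B(v,\lambda^{-1/2})}G_\lambda(u,v)\,du\ge\frac c\lambda.
\end{equation}
The first bound uses $d\le3$. It shows that $W_1^{1/2}G_\lambda W_1^{1/2}$ is Hilbert--Schmidt. By \eqref{BS} its norm $\mu$ exceeds $1$. Its kernel is nonnegative, so $\mu$ is an eigenvalue with an eigenfunction $\chi\ge0$.

Set $\nu=W_1^{1/2}\chi$ and $\varphi=G_\lambda\nu$. Then $W_1\varphi=\mu\nu$. So $\varphi$ is an eigenfunction, with eigenvalue $-\lambda$, of the operator with potential $V_0-W_1/\mu$. This potential is at least $V$. The Feynman--Kac formula and the spectral theorem therefore give
$$\langle T_s\I_{B^*},\I_{B^*}\rangle\ge e^{\lambda s}\langle\I_{B^*},\varphi\rangle^2/\|\varphi\|_2^2.$$
Since $\nu\ge0$ vanishes outside $B(x,R)$, \eqref{res} yields $\|\varphi\|_2\le C\lambda^{d/4-1}\|\nu\|_1$ and $\langle\I_{B^*},\varphi\rangle\ge c\lambda^{-1}\|\nu\|_1$. The claim follows.
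\end{proof}

\begin{lemma}\label{lDV}
In any dimension, if $r>\rho_{1/\kappa}(z)$, there is a ball $B=B(z,R)$ with $R\le Cr$ such that
$$\langle T_s\I_B,\I_B\rangle\ge cr^de^{cs/r^2},\qquad s\ge r^2.$$
\end{lemma}
\begin{proof}
For $d\le3$, combine Lemmas \ref{lB} and \ref{lS}, using $\rho_{1/\kappa}\ge\rho$.

Let $d\ge4$ and $B=B(z,r)$, and assume by truncation that $W$ is bounded. There is $f\in C_c^\infty(B)$ with $\|f\|_2=1$ and $\int Wf^2>\kappa A$, where $A=\E_0(f)$. Thus $-\E^V(f)\ge(\kappa-1)A$, and $A\ge cr^{-2}$ by \eqref{sob}. The function $u(s)=T_s\I_B$ is positive and continuous, and it tends to $1$ uniformly on the support of $f$ as $s\to0$. Integration by parts gives
$$\frac d{ds}\int f^2\log u=\int\Big(\tfrac12f^2|\nabla\log u|^2-f\nabla f\cdot\nabla\log u-Vf^2\Big)\ge-\E^V(f).$$
Hence $\int f^2\log u(s)\ge(\kappa-1)As$. Jensen's inequality for the probability measure $f^2dx$, together with \eqref{sob}, gives
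$$\int f^2\log\frac{u(s)}{f^2}\le\log\int_Bu(s),\qquad\int f^2\log f^2\le\frac d2\log\|f\|^2_{2d/(d-2)}\le\frac d2\log(CA).$$
Therefore $\int_Bu(s)\ge cA^{-d/2}e^{(\kappa-1)As}$. For $s\ge r^2$ we have $A^{-d/2}e^{(\kappa-1)As/2}\ge cr^d$. The remaining factor $e^{(\kappa-1)As/2}$ is at least $e^{cs/r^2}$.
\end{proof}

\subsection{Upper bound}
Fix $t>0$ and $x,y\in\R^d$, and write $D=|x-y|^2/(72t)$.

\begin{lemma}\label{lL2}
Suppose that $A\ge0$ and
\begin{equation}\label{form}
\E^V(f)\ge-\int\left(A+\frac{|z-x|^2}{72t^2}\right)f(z)^2\,dz,\qquad f\in C_c^\infty(\R^d).
\end{equation}
If $r_x,r_y>0$ in Proposition {\rm\ref{pAV}}, then $\bar p(t_+)\le C(r_xr_y)^{-d/2}e^{At_+-D}$.
\end{lemma}
\begin{proof}
By truncation assume that $W$ is bounded. Let $u(s)$ be the solution with initial value $\I_{B_x}$ and Dirichlet condition in a large ball $B(x,N)$. For $0\le s\le2t$ set
$$\Psi(s,z)=\frac{(3t-s)|z-x|^2}{36t^2},\qquad\text{so that}\qquad\partial_s\Psi+\frac12|\nabla\Psi|^2\le-\frac{|z-x|^2}{72t^2}.$$
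By \eqref{form},
$$\frac12\frac d{ds}\|e^\Psi u\|_2^2=-\E^V(e^\Psi u)+\int\Big(\partial_s\Psi+\frac12|\nabla\Psi|^2\Big)e^{2\Psi}u^2\le A\|e^\Psi u\|_2^2.$$
We have $\Psi(0,\cdot)\le1$ on $B_x$ and $\Psi(t_+,\cdot)\ge D-1$ on $B_y$. Thus
$$\int_{B_y}u(t_+)\le e^2|B_x|^{1/2}|B_y|^{1/2}e^{At_+-D}.$$
Let $N\to\infty$ and divide by $|B_x||B_y|$.
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{gen}]
Replacing $\sigma$ by $\min\{\sigma,\sqrt t\}$ leaves $w_\sigma(t,\cdot)$ unchanged and increases $t/\sigma^2$ by at most $1$. So assume $\sigma\le\sqrt t$. Put
$$\Lambda=\sup_z\left(\frac{C_0t}{\sigma(z)^2}-\frac{|z-x|^2}{72t}\right)\ge0.$$
Since $|x-z|^2+|y-z|^2\le3|x-z|^2+2|x-y|^2$, we have
\begin{equation}\label{lam}
t^{-d/2}e^{3\Lambda-D/2}\le\Phi_\sigma^{3C_0,1/288}(t,x,y).
\end{equation}
As $w_\sigma\ge1/L$, there is nothing to prove if $\Lambda=\infty$. Otherwise $\sigma>0$ everywhere, and Lemma \ref{lIMS}(1) gives \eqref{form} with $A=\Lambda/t$. Take $\delta=1$ in Proposition \ref{pAV}. Both $t/\sigma(x)^2$ and $t/\sigma(y)^2$ are at most $\Lambda+D$, so
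$$(r_xr_y)^{-d/2}\le Ct^{-d/2}(\Lambda+D)^{d/2}\le Ct^{-d/2}e^{(\Lambda+D)/2}.$$
Lemma \ref{lL2} now gives $\bar p(t_+)\le Ct^{-d/2}e^{3\Lambda-D/2}$. Proposition \ref{pAV} and \eqref{lam} complete the proof.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem {\rm\ref{t2}} under {\rm(A)}]
Take $\kappa=1$, $\sigma=\min\{\rho,\sqrt t\}$ and $\delta=\sqrt\varepsilon$. Put
$$\Lambda=\sup_{R>0}\left(tE(x,R)-\frac{R^2}{144t}\right)\ge0.$$
We may assume that $\Lambda<\infty$. For every $a\ge1$ and $z\in\R^d$,
$$tE(x,|z-x|+a\sqrt t)\le\Lambda+a^2+\frac{|z-x|^2}{72t}.$$
With $a=1$, Lemma \ref{lIMS}(2) gives \eqref{form} with $A=(\Lambda+C)/t$. If $\rho(z)<\sqrt t$, then Lemma \ref{lB} with $r\downarrow\rho(z)$ gives $c_0\rho(z)^{-2}\le E(x,|z-x|+M\sqrt t)$. Taking $a=M$, we see that $t/\sigma(x)^2$ and $t/\sigma(y)^2$ are at most $C(1+\Lambda+D)$. Hence
$$(r_xr_y)^{-d/2}\le C_\varepsilon t^{-d/2}e^{\varepsilon(\Lambda+D)/2}.$$
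Since $t_+\le(1+\varepsilon/2)t$, Proposition \ref{pAV} and Lemma \ref{lL2} yield
$$p(t,x,y)\le C_\varepsilon t^{-d/2}w(t,x)w(t,y)\,e^{(1+\varepsilon)\Lambda-D/2},$$
which implies the required bound.
\end{proof}

\subsection{Lower bound}
Write $Q=t^{-d/2}w_\sigma(t,x)w_\sigma(t,y)$.

\begin{lemma}\label{lT}
We have
\begin{equation}\label{low0}
p(t,x,y)\ge cQe^{-C|x-y|^2/t}.
\end{equation}
Moreover, for every $\delta\in(0,1/10]$ and every ball $B=B(z,R)$,
\begin{equation}\label{low1}
p(t,x,y)\ge c_\delta Q\,e^{-C_\delta(|x-z|^2+|y-z|^2+R^2)/t}\;t^{-d/2}\langle T_{(1-3\delta)t}\I_B,\I_B\rangle.
\end{equation}
\end{lemma}
\begin{proof}
The bound \eqref{low0} follows from Proposition \ref{pAV} with $\delta=1$, $p\ge p_0$ and \eqref{gau}. For \eqref{low1}, put $s=(1-3\delta)t$ and $s'=(t_--s)/2\in[\delta t,2\delta t]$. For $u\in B_x$ and $v\in B_y$, the semigroup property gives
$$p(t_-,u,v)\ge\int_B\int_Bp_0(s',u,a)\,p(s,a,b)\,p_0(s',b,v)\,da\,db.$$
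Bound the two factors $p_0$ by \eqref{gau}, and apply Proposition \ref{pAV}.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{gen}]
We bound $p$ from below by the term of the supremum at an arbitrary point $z$. If $\rho_{1/\kappa}(z)\ge\sqrt t/2$, use \eqref{low0} and $|x-y|^2\le2(|x-z|^2+|y-z|^2)$.

Otherwise take $r$ with $\rho_{1/\kappa}(z)<r<\sqrt t/2$. Apply \eqref{low1} with $\delta=1/10$ to the ball of Lemma \ref{lDV}. This gives
$$p(t,x,y)\ge cQ\,e^{-C(|x-z|^2+|y-z|^2)/t}\,(r^2/t)^{d/2}e^{ct/r^2}.$$
The power of $r^2/t$ is absorbed by half of the last exponent. Now let $r\downarrow\rho_{1/\kappa}(z)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem {\rm\ref{t2}} under {\rm(A)}]
Take $\kappa=1$ and $\sigma=\rho$, and fix $R>0$. If $tE(x,R)\le1$, use \eqref{low0}. Otherwise let $1/t<\lambda<E(x,R)$. The ball $B^*$ of Lemma \ref{lS} has radius at most $R+\sqrt t$. So \eqref{low1} with $\delta=\varepsilon/10$ gives
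$$p(t,x,y)\ge c_\varepsilon Q\,e^{-C_\varepsilon(|x-y|^2+R^2)/t}(\lambda t)^{-d/2}e^{(1-3\delta)\lambda t}\ge c_\varepsilon Q\,e^{-C_\varepsilon(|x-y|^2+R^2)/t}e^{(1-\varepsilon)\lambda t}.$$
Let $\lambda\uparrow E(x,R)$.
\end{proof}

We can now conclude.

\begin{proof}[Proof of Theorems {\rm\ref{t1}}, {\rm\ref{t2}} and {\rm\ref{t3}}]
We have proved Theorem \ref{t3}(1), and Theorem \ref{t2} under (A). For $d\le3$, the choice $\kappa=1$, $\sigma=\rho$ turns \eqref{gen} into \eqref{main}. This gives Theorem \ref{t3}(2). Its case $V_0=0$ consists of Theorems \ref{t1} and \ref{t2}.

For Theorem \ref{t3}(3), let $d\ge4$ and
$$V(x)=-\frac{d(d-2)}{2(1+|x|^2)^2},\qquad h(x)=(1+|x|^2)^{-(d-2)/2}.$$
Then $\LL^Vh=0$. So $\rho\equiv\infty$, and Lemma \ref{aG} gives $g(0,r)=(1+r^2)^{(d-2)/2}$. The lower bound in \eqref{main} would imply $p(t,0,0)\ge ct^{(d-4)/2}$. But $p(t,0,0)=\|p(t/2,0,\cdot)\|_2^2$ is nonincreasing, since $\LL^V\ge0$. This is a contradiction for $d\ge5$.

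For $d=4$, zero is not an eigenvalue: a ground state would be radial, hence a multiple of $h$, and $h\notin L^2(\R^4)$. By the spectral theorem $p(t,0,0)\to0$, which is again a contradiction.
\end{proof}

\subsection{Estimates of the Green function}
\begin{proof}[Proof of Proposition {\rm\ref{pG}}]
Here $\rho\equiv\infty$, so $\Phi_\rho^{a,b}=t^{-3/2}e^{-b|x-y|^2/(2t)}$. Integrate \eqref{main} in $t=100r^2$. Then $G(x,y)$ is bounded above and below by constant multiples of integrals of the form
$$\int_0^\infty g(x,r)g(y,r)\,e^{-b|x-y|^2/r^2}\,\frac{dr}{r^2}.$$
Put $a=|x-y|$. On $[a,\infty)$ the exponential is comparable to $1$. Since $g$ is nondecreasing in $r$, the integral over $(0,a)$ is at most $Cg(x,a)g(y,a)/a$. This is at most a constant times the integral over $[a,2a]$.
\end{proof}

\section{The case of explicit potentials}
In this section $d\ge3$, $V_0=0$ and $V=-W$. We use the following smallness criterion. For $B=B(x,r)$ and $\kappa\ge1$,
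\begin{equation}\label{small}
\sup_{u\in B}\int_BG_{B,0}(u,v)\,\kappa W(v)\,dv\le\frac12\quad\Longrightarrow\quad r\le\rho_\kappa(x)\ \text{ and }\ 1\le g(x,r')\le2\ \text{ for }r'\le r.
\end{equation}
The first conclusion follows from Schur's test and \eqref{BS}, and the second is Khasminskii's lemma \cite{CZ}. The hypothesis holds if $r^2\kappa\sup_BW\le1/2$.

\subsection{Reverse H\"older potentials}
\begin{proof}[Proof of Proposition {\rm\ref{pRH}}]
Put $\Theta(x,r)=r^{2-d}\int_{B(x,r)}W$. As in \cite[Lemma 1.2]{Sh}, the H\"older and reverse H\"older inequalities give
\begin{equation}\label{shen}
\Theta(x,r)\le C(r/r')^{2-d/s}\,\Theta(x,r'),\qquad r\le r'.
\end{equation}
In particular $0<R(x)<\infty$ and $\Theta(x,R(x))=1$. Since $s>d/2$, the same two inequalities give
$$\sup_u\int_{B(x,r)}|u-v|^{2-d}W(v)\,dv\le C\Theta(x,r).$$
So \eqref{small} applies with $\kappa=2$ and $r=\delta R(x)$, for a small constant $\delta$.

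Conversely, let $2r\le\rho_{1/2}(x)$. Testing the form with a cutoff function equal to $1$ on $B(x,r)$ gives $\Theta(x,r)\le C$. Hence $r\le CR(x)$ by \eqref{shen}. Altogether, $\delta R\le\rho_2\le\rho_{1/2}\le C_1R$. The function $\sigma=(\delta/C_1)\rho_2$ is $1$-Lipschitz, comparable to $R$ and at most $\delta R$. Thus $1\le w_\sigma\le2$, and \eqref{gen} with $\kappa=2$ gives the result.
\end{proof}

\subsection{Decaying potentials}
\begin{lemma}\label{lE}
If $\sigma(z)\simeq\ell+|z|$ with $\ell>0$, then for fixed $a,b>0$, with constants independent of $\ell$,
$$\Phi^{a,b}_\sigma(t,x,y)\asymp t^{-d/2}\left[e^{-|x-y|^2/t}+e^{t/\ell^2-(|x|^2+|y|^2)/t}\right].$$
\end{lemma}
\begin{proof}
For the lower bound take $z=x$ and $z=0$. For the upper bound put $n=\max\{|x|,|y|\}$. If $n^2\ge t$ and $|z|>n/2$, then $t/\sigma(z)^2\le C$, and the first term is a bound. If $|z|\le n/2$, then $|x-z|^2+|y-z|^2\ge(|x|^2+|y|^2)/8$. If $n^2<t$, then $(|x|^2+|y|^2)/t\le2$. In these two cases the second term is a bound, because $\sigma\ge c\ell$.
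\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{pK}}]
Let $h_K$ be the radial solution of $\LL^{-KU}h=0$ with $h_K(0)=1$. For $K<K_c$ the operator is subcritical, so $h_K\simeq1$ by Lemma \ref{aM}. For $K=K_c$ we have
\begin{equation}\label{hc}
h_{K_c}(x)\simeq(1+|x|)^{2-d}.
\end{equation}
Indeed, the only alternative in Lemma \ref{aM} is $h=h_{K_c}\simeq1$. Hardy's inequality would then give $\E^{-K_cU}(f)=\frac12\int h^2|\nabla(f/h)|^2\ge c\int Uf^2$, against the definition of $K_c$.

(1) If $K<K_c$, take $\kappa=K_c/K$. Then $\rho_\kappa\equiv\infty$ and $1\le g\le\sup h_K/\inf h_K$. So \eqref{gen} with $\sigma\equiv\infty$ gives $p\asymp q$.

If $K>K_c$, take $1<\kappa<K/K_c$. Then $\rho_{1/\kappa}(0)<\infty$, so $\rho_{1/\kappa}(z)\le C(1+|z|)$. For small $\delta$, \eqref{small} shows that $\sigma(z)=\delta(1+|z|)$ satisfies $\sigma\le\rho_\kappa$ and $1\le w_\sigma\le2$. Now apply \eqref{gen} and Lemma \ref{lE}.

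(2) Regard radial functions as functions of $r=|x|$. Put $\phi=rh_{K_c}\simeq\min\{r,1\}$ and $\zeta=h_K/h_{K_c}$. From $(rh_K)''=-2KU\,rh_K$ we obtain
\begin{equation}\label{ode}
\zeta(0)=1,\qquad\zeta'(r)=\frac{2(K_c-K)}{\phi(r)^2}\int_0^rU\phi^2\zeta\,ds.
\end{equation}
Let $N$ be the supremum of $|\zeta'|$ on a bounded interval $(0,r_0]$. There $|\zeta(s)|\le1+Ns$. Since $\alpha>2$, \eqref{ode} gives $N\le C(1+N)/\ell$. So for large $\ell$ we have $|\zeta'|\le C/\ell$ everywhere. Thus $\frac12\le\zeta\le\frac32$ on $[0,c_1\ell]$ for some $c_1>0$, and we may assume $c_1\ell\ge1$. By \eqref{ode} again, as long as $\zeta$ stays positive, $\zeta'$ has the sign of $K_c-K$, and $|\zeta'(r)|\ge c/\ell$ for $r\ge1$. We shall also use that $\av_{B(x,r/2)}(1+|\cdot|)^{-1}\simeq(1+|x|+r)^{-1}$ in $\R^3$.

{\bf Case 1: $K\le K_c$.} Here $\rho\equiv\infty$ and $\zeta\simeq1+r/\ell$, so $h_K\simeq(1+r)^{-1}+\ell^{-1}$. By \eqref{gh},
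$$w(t,x)\simeq\frac{\min\{1+|x|+\sqrt t,\ \ell\}}{\min\{1+|x|,\ \ell\}}\simeq1+\frac{\sqrt t\wedge\ell}{1+|x|}.$$
Theorem \ref{t1} gives the claim.

{\bf Case 2: $K>K_c$.} Now $\zeta$ vanishes at some $r\le C\ell$. So $\rho(0)\le C\ell$, and $\rho(z)\le C(\ell+|z|)$. Let $\sigma(z)=\delta(\ell+|z|)$ with $\delta=\delta(\alpha)$ small.

If $|z|\le c_1\ell/2$, then $B(z,\sigma(z))\subset B(0,c_1\ell)$, where $h_K\simeq(1+|\cdot|)^{-1}$ is a positive solution. Hence $\sigma(z)\le\rho(z)$, and \eqref{gh} gives
\begin{equation}\label{ws}
w_\sigma(t,z)\simeq1+\frac{\sqrt t\wedge\ell}{1+|z|}.
\end{equation}
If $|z|>c_1\ell/2$, then $\sigma(z)\le C\delta|z|$. So \eqref{small} gives $\sigma(z)\le\rho(z)$ and $w_\sigma(t,z)\simeq1$, and \eqref{ws} holds here too. The claim follows from \eqref{gen} with $\kappa=1$ and Lemma \ref{lE}.
\end{proof}

\section{Appendix}
We state the known results used above. A weight $\omega$ is in $A_2$ if its constant $\sup_B(\av_B\omega)(\av_B\omega^{-1})$ is finite.

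\begin{lemma}\label{aW}{\rm(\cite[Theorem 8.18]{GT})}
Let $1\le\omega\le L^2$, and let $u\ge0$ satisfy $\dv(\omega\nabla u)\le0$ weakly in $B(z,4r)$. If $\beta\ge1$ and $\beta(d-2)<d$, then $(\av_{B(z,2r)}u^\beta)^{1/\beta}\le C(d,L,\beta)\inf_{B(z,r)}u$.
\end{lemma}

\begin{lemma}\label{aCR}{\rm(\cite{CR})}
If $0\ne f\in L^1(\R^d)$ and $0<\theta<1$, then $(\mathcal Mf)^\theta$ is an $A_1$ weight, hence an $A_2$ weight, with constant depending only on $d$ and $\theta$.
\end{lemma}

\begin{lemma}\label{aH}
Let $\omega$ be an $A_2$ weight on $\R^d$.
\begin{itemize}
\item[(1)] {\rm(\cite{CS}; see also \cite[Section 2]{IKO})} Let $u\ge0$ be a continuous weak solution of $\omega\partial_tu=\frac12\dv(\omega\nabla u)$ in $(t-2r^2,t+2r^2)\times B(x,r)$. Then for $z,z'\in B(x,r/2)$,
$$C^{-1}u(t-r^2,z)\le u(t,z')\le Cu(t+r^2,z),$$
where $C$ depends only on $d$ and the $A_2$ constant.
\item[(2)] {\rm(\cite{SC})} If $1\le\omega\le L^2$, then the heat kernel $k$ of this equation with respect to $\omega\,dx$ satisfies $k\asymp q$, with constants depending only on $d$ and $L$.
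\end{itemize}
\end{lemma}

In dimensions one and two, part (1) follows from dimension three by adding dummy variables.

\begin{lemma}\label{aG}{\rm(\cite[Chapter 4]{CZ})}
Let $V$ be bounded, and suppose that the principal Dirichlet eigenvalue of $\LL^V$ in a ball $B$ is positive. For $f\in C(\partial B)$, the function
$$u\mapsto\Ee_u\left[\exp\left(-\int_0^{\tau_B}V(X_s)\,ds\right)f(X_{\tau_B})\right]$$
is the unique weak solution of $\LL^Vh=0$ in $B$ that is continuous on $\overline B$ and equals $f$ on $\partial B$.
\end{lemma}

\begin{lemma}\label{aM}{\rm(\cite{Mu}; see \cite[Theorem 1.1]{IKO})}
Let $d\ge3$, and let $V$ be continuous and radial with $|V(x)|\le C(1+|x|)^{-\alpha}$, $\alpha>2$, and $\LL^V\ge0$. Then the radial solution with $h(0)=1$ is positive. If $\LL^V$ is subcritical, that is, if it stays nonnegative after adding a small multiple of any given $C_c^\infty$ function, then $h\simeq1$. Otherwise $h\simeq(1+|x|)^{2-d}$.
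\end{lemma}

\end{document}
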